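\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*,noitemsep}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem*{remark*}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\KI}{K^2\mathbin{\widetilde{\times}}I}

\title{Sharp Complexity Bounds for Cutting along Surfaces of Positive Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an orientable $3$-manifold is cut along a closed essential surface, the resulting pieces are known to have smaller triangulation complexity, provided that they contain no essential annuli.
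We determine how large this drop must be, and what happens at a JSJ torus when annuli are allowed.
If the pieces are anannular and the surface has genus $g$, then the total complexity drops by at least $2g$.
If the surface is a JSJ torus, then no condition on the pieces is needed:
the total complexity rises by at most $4$, and by at most $2$ if only one side is Seifert fibred.
All of these bounds are attained.
In particular, a JSJ piece can need more tetrahedra than the manifold that contains it.
We give applications to acylindrical surfaces, JSJ decompositions and satellite knots.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{triangulation complexity} $\Delta(\M)$ of a compact $3$-manifold $\M$ is the least number of tetrahedra in a triangulation of $\M$, where we use ideal triangulations if $\M$ has boundary.
For a disconnected manifold we add the complexities of the components.
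Since $3$-manifolds are often studied by cutting them along a surface $S$, it is natural to compare $\Delta(\M)$ with the complexity of the cut-open manifold $\M|S$.
The main earlier results are as follows:
\begin{itemize}
\item Matveev proved that his spine complexity does not increase under cutting along an incompressible surface, and that it strictly decreases in the closed irreducible and hyperbolic cases~\cite{Matveev,Martelli}.
Spine complexity agrees with $\Delta$ for hyperbolic manifolds, but it can be much smaller in the presence of essential annuli.
For instance, it vanishes on $F\times S^1$ for every bounded surface $F$.
\item Burton, de Paiva, He and Hui~\cite[Theorem~2]{BPHH} used crushing to prove that $\Delta(\R)<\Delta(\M)$ whenever $S$ is closed and essential and $\R$ is an irreducible, $\partial$-irreducible and \emph{anannular} component of $\M|S$.
(They also allow non-orientable manifolds, under one further condition.)
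Because of the last hypothesis, their applications do not cover Seifert fibred JSJ pieces, or companions such as torus knots and cable knots.
\item In his work on knot complements, Broaddus~\cite{Broaddus} bounded the total complexity of the pieces of a torus decomposition by $25\Delta(\M)$.
This bound allows annuli.
\end{itemize}
This leaves two questions: how large is the drop in the anannular case, and can the anannular hypothesis be removed?

Throughout this paper, $\M$ is connected, orientable, irreducible and $\partial$-irreducible.
An \emph{essential surface} is a non-empty closed orientable incompressible surface with no $2$-sphere or boundary-parallel components.
We write $g(S)$ for the sum of the genera of the components of $S$.
Our first theorem answers the first question.

\begin{restatable}{theorem}{thmGenus}\label{thm:genus}
Let $S$ be an essential surface in $\M$, and let $\R_1,\ldots,\R_m$ be distinct anannular components of $\M|S$.
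Let $g_i$ be the total genus of the boundary components of $\R_i$ that come from $S$.
Suppose either that all components of $\M|S$ are anannular, or that no non-trivial loop in $S$ is homotopic into $\partial\M$ (for example, $\M$ is closed).
Then
\[
\sum_{i=1}^m\bigl(\Delta(\R_i)+g_i\bigr)\leqslant\Delta(\M).
\]
In particular, if $\M|S$ is anannular then $\Delta(\M|S)\leqslant\Delta(\M)-2g(S)$.
\end{restatable}

For the second question we turn to tori.
Some restriction on the genus is unavoidable: $\Delta(\M|S)\geqslant2g(S)$ by Lemma~\ref{lem:euler}, and a fixed manifold can contain essential surfaces of arbitrarily large genus.

The two \emph{sides} of an essential torus $T$ are its two copies in $\partial(\M|T)$.
A slope is \emph{annular} on a side if some essential annulus in $\M|T$ has a boundary curve of that slope on that side, and a side is \emph{annular} if it has an annular slope.
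We call $T$ \emph{unmatched} if no slope is annular on both sides.
Every JSJ torus is unmatched, apart from the fibre of a torus bundle (see Section~\ref{subsec:jsj}).

\begin{restatable}{theorem}{thmTorus}\label{thm:torus}
Let $T$ be an unmatched essential torus in $\M$. Then
\[
\Delta(\M|T)\leqslant
\begin{cases}
\Delta(\M)-2&\text{if neither side of $T$ is annular;}\\
\Delta(\M)+2&\text{if exactly one side of $T$ is annular;}\\
\Delta(\M)+4&\text{if both sides of $T$ are annular.}
\end{cases}
\]
\end{restatable}

None of these constants can be improved:

\begin{restatable}{theorem}{thmSharp}\label{thm:sharp}
For every $g\geqslant1$ there is a connected essential surface $S$ of genus $g$ in some manifold $\M$ such that $\M|S$ is anannular and $\Delta(\M|S)=\Delta(\M)-2g$.
Moreover, each of the three bounds in Theorem~\ref{thm:torus} is attained by a separating torus.
\end{restatable}

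One might have hoped that $\Delta(\R)<\Delta(\M)$ holds for every JSJ piece $\R$.
This is false: a manifold of complexity $2$ has a JSJ piece of complexity $4$.
However, for a separating torus the inequality can only fail when the piece on the other side belongs to a finite list:

\begin{restatable}{corollary}{corPiece}\label{cor:piece}
Suppose that an unmatched essential torus separates $\M$ into $\R$ and $\R'$.
Then $\Delta(\R)\leqslant\Delta(\M)+2$, and if $\Delta(\R')\geqslant5$ then $\Delta(\R)<\Delta(\M)$.
Neither the $2$ nor the $5$ can be lowered.
\end{restatable}

We work with spines rather than with crushing.
Cutting along a normal surface gives a spine of $\M|S$ that has lost one vertex for each tetrahedron containing a quadrilateral.
If there are essential annuli, then this spine may have to be repaired before it is dual to a triangulation.
Our main observation is that the spine draws a graph on each side of $S$, and that every crossing of these two graphs is a lost vertex.
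In the anannular case, homology forces $2g$ crossings.
In the annular case, a cycle in one graph tells us where to repair the spine on the other side, and the crossings pay for almost all of the repair.

Several ingredients are borrowed.
The cut spine, the lune move and the arch construction all come from Matveev's theory~\cite{Matveev}, and Broaddus~\cite{Broaddus} also repairs a cut spine along arcs at a cost of two vertices each.
Eudave-Mu\~noz and Neumann-Coto~\cite{EN} used homology to count the quadrilaterals of an acylindrical surface; we sharpen their genus bound in Section~\ref{subsec:acyl}.

After some preliminaries in Section~\ref{sec:prelims}, we describe the repairs in Section~\ref{sec:repair}.
We prove Theorems~\ref{thm:genus} and~\ref{thm:torus} in Section~\ref{sec:cut}, and Theorem~\ref{thm:sharp} and Corollary~\ref{cor:piece} in Section~\ref{sec:sharp}.
Section~\ref{sec:apps} contains the applications.
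We do not know whether Theorem~\ref{thm:torus} holds for matched tori, such as vertical tori inside a Seifert fibred piece.

\section{Preliminaries}\label{sec:prelims}

In this section we fix our language for spines, and explain how a normal surface produces one.
The letter $\R$ always denotes a compact, connected, orientable, irreducible and $\partial$-irreducible $3$-manifold whose boundary is non-empty and contains no $2$-spheres.
Each component of $\M|S$ is of this kind.
Recall that $\pi_1(\R)$ is torsion-free and not cyclic.
A properly embedded annulus is \textbf{essential} if it is incompressible and not boundary-parallel.
We write $\KI$ for the orientable $I$-bundle over the Klein bottle.

\subsection{Triangulations and spines}\label{subsec:spines}

A \textbf{triangulation} is a finite set of tetrahedra whose faces are glued in pairs, compatibly with orientations.
It triangulates the compact $3$-manifold obtained by truncating the vertices whose links are not $2$-spheres.
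As in~\cite{BPHH}, the remaining \textbf{internal} vertices are allowed even when the manifold has boundary.
The only manifolds that arise from a single tetrahedron are $S^3$, $L(4,1)$ and $L(5,2)$~\cite{JR}.
Hence $\Delta(\R)\geqslant2$, and $\Delta(\M)\geqslant2$ if $\M$ contains an essential surface.

\begin{lemma}\label{lem:euler}
A triangulation of $\R$ with $e$ edges and $i$ internal vertices has $e-i-\chi(\R)$ tetrahedra.
Consequently, $\Delta(\R)\geqslant\lvert\partial\R\rvert-\chi(\R)=g(\partial\R)$.
\end{lemma}

\begin{proof}
If there are $n$ tetrahedra, then the dual $2$-complex has Euler characteristic $n-2n+e=\chi(\R)+i$.
The $1$-skeleton is connected, and it is not a tree because it contains closed walks of length three.
So $e\geqslant i+\lvert\partial\R\rvert$.
\end{proof}

A compact polyhedron $Q$ is \textbf{simple} if the link of each point is a circle, a theta graph or the complete graph $K_4$.
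Points of the last kind are \textbf{vertices}, and $v(Q)$ is their number.
Points of the last two kinds form the \textbf{singular set}, and the components of its complement are the \textbf{regions}.
A simple polyhedron $Q$ in the interior of $\R$ is a \textbf{spine} if $\R-Q$ consists of a collar of $\partial\R$ and finitely many open balls.
If $v(Q)>0$ and every region is a disc, then $Q$ is dual to a triangulation of $\R$ with $v(Q)$ tetrahedra and one internal vertex for each ball~\cite[Section~1.1]{Matveev}.

\begin{definitions}\label{defs:spine}
Let $Q$ be a spine of $\R$, and form $\R^\circ$ by removing a small open ball from each ball of $\R-Q$.
Then $\R^\circ$ is the mapping cylinder of a local embedding $\pi:\partial\R^\circ\to Q$, which over each region is the orientation double cover.
\begin{itemize}
\item The \textbf{boundary graph} $\Gamma$ is the preimage of the singular set. It is trivalent, and may have circle components.
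\item A \textbf{domain} is a component of $\partial\R^\circ-\Gamma$. Each region is covered by one or two domains.
\item For a simple closed curve $\gamma$ in a region, $A_\gamma$ is the mapping cylinder over $\gamma$.
It is an annulus if $\gamma$ is two-sided in the region, and a M\"obius band otherwise.
\item A region or domain is \textbf{essential} if it contains a loop that is non-trivial in $\pi_1(\R)$.
\end{itemize}
\end{definitions}

Since $\pi_1(\R)$ is torsion-free, a region is essential if and only if its domains are.

The \textbf{rank} of a subset of a closed orientable surface $\Sigma$ is the dimension of the image of its first homology in $H_1(\Sigma;\mathbb{Q})$.
For a graph $G\subset\Sigma$, duality says that the ranks of $G$ and $\Sigma-G$ add up to $2g(\Sigma)$.

\begin{observation}\label{obs:cross}
Two transverse graphs of rank $2g(\Sigma)$ in $\Sigma$ cross at least $2g(\Sigma)$ times.
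\end{observation}

Indeed, the intersection pairing between their cycles has rank $2g(\Sigma)$, and it is a sum of forms of rank at most one, with one form for each crossing.

\subsection{Normal surfaces and the cut spine}\label{subsec:normal}

Let $\T$ be a triangulation of $\M$ with $n$ tetrahedra.
The \textbf{weight} of a surface is the number of points in which it meets the edges of $\T$.
If $S$ is essential, then the least weight in its isotopy class is realised by a normal surface; see~\cite[Section~3]{JR}.
So suppose that $S$ is normal, and let $q$ be the number of tetrahedra in which it has at least one quadrilateral.
Since $S$ is not a union of vertex links, $q\geqslant1$.

Truncate \emph{all} vertices of $\T$, and cut along $S$.
Each face of $\T$ falls apart into one \textbf{hexagon} and some \textbf{bridges}, which lie between parallel arcs.
Each tetrahedron falls apart into \textbf{parallel cells}, which lie between parallel discs, together with either one \textbf{central cell} (if it contains no quadrilaterals) or two \textbf{wedge cells} (otherwise).
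Here the truncation triangles count as discs.
Each wedge cell borders exactly one quadrilateral of $S$.

Place a tripod in each hexagon and a middle arc in each bridge.
Extend these by a disc in each parallel cell, by three sheets meeting along an arc in each wedge cell, and by a cone over $K_4$ in each central cell.
The result is the \textbf{cut spine} $Q$, which is a spine of each component of $\M|S$; compare~\cite[Section~4.2]{Matveev}.
The segments into which $S$ cuts the edges of $\T$ are fibres of the mapping cylinder, and
\[
v(Q)=n-q.
\]

A component $\Sigma$ of $S$ has two sides $\Sigma_+$ and $\Sigma_-$ in $\partial(\M|S)$, and we identify both with $\Sigma$.
The graph \textbf{dual} to a set of normal arcs of $\Sigma$ joins the midpoint of each of these arcs to the centres of the adjacent elementary discs.
We use two kinds of dual graph:
\begin{itemize}
\item The boundary graph $\Gamma_\pm$ of $Q$ on $\Sigma_\pm$ is dual to the arcs that border a hexagon on their $\pm$ side.
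\item Each normal arc cuts off a corner of a face of $\T$. Let $\Lambda_\pm$ be dual to the arcs whose corner lies on their $\pm$ side.
\end{itemize}
An arc can only border a hexagon on the side away from its corner.
Hence $\Gamma_-\subset\Lambda_+$, whereas no arc contributes to both $\Gamma_+$ and $\Lambda_+$.

\section{Repairing a spine}\label{sec:repair}

A spine whose regions are not all discs is not dual to a triangulation.
We show in Section~\ref{subsec:inessential} that inessential regions can be repaired for free, and in Section~\ref{subsec:moves} we give two ways to remove essential regions.

\subsection{Inessential regions}\label{subsec:inessential}

The next two lemmas adapt a standard argument of Matveev to spines whose complement may contain balls.

\begin{lemma}[Capping]\label{lem:cap}
Let $Q$ be a spine of $\R$, and let $\gamma$ be a two-sided simple closed curve in a region.
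Suppose that $\gamma$ is null-homotopic in $\R$.
Then $\gamma$ separates $Q$ into two parts, one of which lies in a ball, and replacing this part by a disc gives a spine of $\R$.
\end{lemma}

\begin{proof}
The two lifts of $\gamma$ bound discs in $\partial\R^\circ$, which we may take to be disjoint or nested.
Push these discs towards $Q$, pushing the inner one further if they are nested.
This gives discs $D_0$ and $D_1$ that meet $Q$ and each other only in their common boundary $\gamma$.
The sphere $D_0\cup D_1$ crosses $Q$ exactly in $\gamma$, and it bounds a ball $B$.

Each $D_i$ cuts an open ball off a component of $\R-Q$.
So the complement of $Q\cup\partial B$ consists of a collar and open balls, and the same is true for $(Q-B)\cup\partial B$.
Deleting the interior of $D_1$ joins the interior of $B$ to a neighbouring component along a disc, which does not change the type of that component.
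Thus $(Q-B)\cup D_0$ is a spine.
\end{proof}

\begin{lemma}\label{lem:special}
If a spine $Q$ of $\R$ has no essential regions, then $\Delta(\R)\leqslant v(Q)$.
\end{lemma}

\begin{proof}
Among the spines with no essential regions and at most $v(Q)$ vertices, take one whose singular set has the fewest components.
Let $F$ be a region.
If $F$ contained a one-sided curve $\gamma$, then $\partial A_\gamma$ would bound a disc in $\partial\R^\circ$.
This would give a projective plane in $\R$, contradicting irreducibility.
So $F$ is orientable, and by Lemma~\ref{lem:cap} it is planar.
It is not a sphere, since $\pi_1(\R)\neq1$.
If $F$ had two or more boundary components, then capping a curve parallel to one of them would remove a component of the singular set.
Hence every region is a disc.
Since $\pi_1(\R)$ is not cyclic, the spine has a vertex, and so it is dual to a triangulation.
\end{proof}

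\subsection{Lunes and arches}\label{subsec:moves}

Let $\alpha$ be an arc that crosses a region $F$, with both ends on the singular set.
The \textbf{lune move} along $\alpha$, which is dual to the $0$-$2$ move, slides a sheet from one end of $\alpha$ until it crosses the singular set at the other end~\cite[Section~1.2]{Matveev}.
It creates two vertices and one disc region, cuts $F$ along $\alpha$, and otherwise changes the regions only by isotopy.

Our second tool is an arch with a long membrane, which can cut many regions at a cost of roughly one vertex each.
Call a curve $c\subset\partial\R$ \textbf{generic} if it is transverse to $\Gamma$ and the only self-intersections of $\pi(c)$ are transverse double points inside regions.
Its \textbf{length} $\ell(c)$ is $\lvert c\cap\Gamma\rvert$ plus the number of these double points.

\begin{lemma}[Arches]\label{lem:arch}
Let $Q$ be a spine of $\R$, and let $c\subset\partial\R$ be a generic simple closed curve with $\ell(c)\geqslant1$.
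Then $\R$ has a spine $Q'$ with $v(Q')=v(Q)+\ell(c)+2$, such that:
\begin{itemize}
\item each region of $Q$ that misses $\pi(c)$ is a region of $Q'$; and
\item each loop in any other region of $Q'$ is null-homotopic, or is homotopic to a loop in $F-\pi(c)$ for some region $F$ of $Q$ that meets $\pi(c)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a point $z\in c$ that contributes to $\ell(c)$.
Let $\beta\subset\partial\R$ be an embedded arc that starts just before $z$, follows $c$ once around, and stops just after passing beside $z$.
Then $\ell(\beta)=\ell(c)+1$.
The half of the mapping cylinder over $\beta$ that is nearer to $Q$ is a wall $W$ standing on $\pi(\beta)$.
The rest of the boundary of $W$ is an arc with both ends on $Q$.
Let $U$ be a thin solid tube around this arc, meeting $Q$ in two small discs $D$ and $D'$.
Form $Q'$ by adding $W-U$ and the lateral boundary of $U$ to $Q$, and deleting the interior of $D'$.

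The polyhedron $Q'$ is simple.
Its new vertices are the $\ell(\beta)$ points where $\pi(\beta)$ crosses itself or the singular set, and the point where $W$ meets $\partial D$.
Removing $U\cup W$ from the collar leaves a collar, and deleting $D'$ adds the interior of $U$ as a finger to a complementary component.
So $Q'$ is a spine.

The new regions $D$ and $W-U$ are discs.
The wall slits the lateral boundary of $U$ into a strip, which is attached to an old region along one end.
Thus, up to homotopy, the remaining regions are the regions of $Q$ cut along $\pi(\beta)$.
The two parallel strands of $\pi(\beta)$ near $\pi(z)$ are both crossed by the singular set or by another strand, so no loop in a region passes between them.
Hence a loop that misses $\pi(\beta)$ can be homotoped off $\pi(c)$.
\end{proof}

\begin{corollary}\label{cor:klein}
$\Delta(\KI)\leqslant3$.
\end{corollary}

\begin{proof}
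Take the Klein bottle as a spine.
In a suitable basis, the covering involution $\sigma$ of the boundary torus acts on homology by $(x,y)\mapsto(x,-y)$.
A straight curve $c$ of class $(1,1)$ meets $\sigma(c)$ twice, so $\ell(c)=1$.
The complement of $c\cup\sigma(c)$ consists of discs, so Lemmas~\ref{lem:arch} and~\ref{lem:special} apply.
\end{proof}

\section{Cutting along surfaces of positive genus}\label{sec:cut}

Throughout this section, $\T$ is a triangulation of $\M$ with $n=\Delta(\M)$ tetrahedra, and $S$ is an essential normal surface of least weight in its isotopy class.
We keep the notation of Section~\ref{subsec:normal}.

\subsection{Annuli and crossings}\label{subsec:crossings}

We first show that essential regions of the cut spine $Q$ come from essential annuli.

\begin{lemma}\label{lem:annuli}
Let $F$ be an essential region of $Q$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:side} Some domain of $F$ lies on a side of $S$.
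\item\label{it:annulus} If $\gamma\subset F$ is a two-sided simple closed curve that is non-trivial in $\pi_1(\M)$, then $A_\gamma$ is an essential annulus in $\M|S$.
\end{enumerate}
In particular, $Q$ has no essential regions in an anannular component of $\M|S$.
\end{lemma}

\begin{proof}
Every bridge and every parallel cell touches $S$.
So a region with no domain on $S$ is the disc dual to a single edge of $\T$, which proves~\ref{it:side}.

The annulus $A_\gamma$ is incompressible.
Suppose that it is parallel, across a solid torus $V$, to an annulus $E\subset\partial(\M|S)$.
By~\ref{it:side}, $E$ lies on a side of $S$.
The region $F$ meets the edges of $\T$ in a non-empty finite set.
By isotoping $\gamma$ in $F$, we may assume that $\gamma$ misses this set and that one of its points lies in $V$.
Then $A_\gamma$ has weight zero, while $E$ contains both ends of an edge segment.
So $(S-E)\cup A_\gamma$ is isotopic to $S$ and has smaller weight, a contradiction.

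Finally, an essential region contains a non-trivial simple closed curve.
If this curve is one-sided, then the boundary of its neighbourhood is two-sided, and is non-trivial because there is no torsion.
\end{proof}

Next, we locate the crossings of the graphs on a component $\Sigma$ of $S$.
The lemma also holds with the two signs exchanged.

\begin{lemma}\label{lem:count}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{it:wedge} The graphs $\Gamma_+$ and $\Lambda_+$ cross once in each quadrilateral of $\Sigma$ that borders a wedge cell on its $+$ side, and meet nowhere else.
\item\label{it:single} The graphs $\Gamma_+$ and $\Gamma_-$ cross once in each quadrilateral of $\Sigma$ that is the only quadrilateral in its tetrahedron, and meet nowhere else.
\item\label{it:double} Let $c$ be a disjoint union of cycles of $\Gamma_-$, viewed as curves on $\Sigma_+$.
Then $c$ is generic, and the double points of $\pi(c)$ lie in distinct tetrahedra, each containing exactly two quadrilaterals.
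In particular,
\[
\lvert\Gamma_+\cap\Gamma_-\rvert+\lvert\text{double points of }\pi(c)\rvert\leqslant q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The three arcs of an elementary triangle have their corners on the same side, so $\Gamma_+$ and $\Lambda_+$ never enter the same triangle.
In a quadrilateral, one pair of opposite arcs has its corners on the $+$ side, and $\Lambda_+$ joins this pair.
The graph $\Gamma_+$ joins the other pair if the cell on the $+$ side is a wedge cell, and otherwise it does not enter the quadrilateral.
This proves~\ref{it:wedge}.
It also proves~\ref{it:single}, since a quadrilateral borders wedge cells on both sides exactly when it is alone in its tetrahedron.

A self-intersection of $\pi(c)$ requires a cell $Z$ that lies on the $+$ side of two elementary discs that meet $c$.
On its $-$ side, each of these discs borders a wedge or central cell.
Suppose that one of them is a triangle.
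Then $Z$ is the parallel cell between this triangle and the next triangle towards the same vertex.
The latter is a truncation triangle or borders a parallel cell on both sides, so it cannot meet $c$.
Hence both discs are quadrilaterals, $Z$ is a parallel cell, and the tetrahedron contains no other quadrilaterals.
The two arcs of $c$ then join different pairs of opposite sides, so their projections cross exactly once.
\end{proof}

\subsection{Anannular pieces}\label{subsec:anannular}

\thmGenus*

\begin{proof}
By Lemmas~\ref{lem:annuli} and~\ref{lem:special}, we have $\sum_i\Delta(\R_i)\leqslant n-q$.
There are $2q$ wedge cells in total, so it suffices to show that $\R_i$ contains at least $2g_i$ of them.

Let $\Sigma_+$ be a boundary component of $\R_i$ that comes from a component $\Sigma$ of $S$.
No domain on $\Sigma_+$ is essential, so $\Gamma_+$ has rank $2g(\Sigma)$.
We claim that $\Lambda_+$ also has rank $2g(\Sigma)$.

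If $\M|S$ is anannular, then this holds because $\Lambda_+$ contains $\Gamma_-$.
Under the other hypothesis, observe that $\Sigma-\Lambda_+$ deformation retracts onto the subcomplex of $\Sigma$ formed by all of its vertices, together with the arcs and triangles whose corners lie on the $-$ side.
Sliding this subcomplex towards those corners homotopes it into the vertex links of $\T$.
So every loop in $\Sigma-\Lambda_+$ is null-homotopic in $\M$ or homotopic into $\partial\M$, and is therefore trivial in $\Sigma$.
The claim follows by duality.

By Observation~\ref{obs:cross} and Lemma~\ref{lem:count}\ref{it:wedge}, at least $2g(\Sigma)$ wedge cells have their quadrilateral on $\Sigma_+$.
Summing over the boundary components of $\R_i$ completes the proof.
\end{proof}

\subsection{Tori with annular sides}\label{subsec:tori}

Now let $S=T$ be an unmatched essential torus.
Write $r_\pm\in\{0,1,2\}$ for the rank of $\Gamma_\pm$, and $\R_\pm$ for the component of $\M|T$ that contains $T_\pm$; possibly $\R_+=\R_-$.
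A \textbf{hole} of a region or domain is a boundary component that is null-homotopic in $\M$.

\begin{lemma}\label{lem:ranks}
The following statements hold for $T_+$, and likewise for $T_-$.
\begin{enumerate}[label=(\alph*)]
\item If $r_+=2$, then no domain on $T_+$ is essential.
\item If $r_+=1$, then the non-trivial cycles of $\Gamma_+$ all have the same slope $h_+$, and this slope is annular on $T_+$.
If $T_+$ has $a$ essential domains, then $\Gamma_+$ contains $a$ disjoint cycles of slope $h_+$.
Each region covered by one of these domains can be made inessential by one lune move.
\item\label{it:klein} If $r_+=0$, then $\R_+\cong\KI$.
There is one essential domain on $T_+$; it is a torus with holes, and it double covers a Klein bottle with holes.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from duality.

If $r_+=1$, then each component of $\Gamma_+$ with a non-trivial cycle has a neighbourhood that is an annulus with holes, and the other components lie in discs.
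Going around $T$, the former components alternate with the essential domains, which are also annuli with holes.
Each corresponding region is an annulus or M\"obius band with holes.
A curve parallel to a non-trivial boundary component of this region is two-sided and lifts to a curve of slope $h_+$, so $h_+$ is annular by Lemma~\ref{lem:annuli}.
A single arc cuts the region into a disc with holes, which is inessential.

If $r_+=0$, then $\Gamma_+$ lies in a union of discs.
The unique essential domain is a torus with holes, and it covers a torus or Klein bottle with holes.
Apply Lemma~\ref{lem:cap} to each hole.
The part of the spine that contains the non-trivial loops of this region does not lie in a ball, so we obtain a closed torus or Klein bottle as a spine.
Hence $\R_+$ is $T^2\times I$ or $\KI$.
In the first case $T$ would be boundary-parallel or matched.
\end{proof}

\thmTorus*

\begin{proof}
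By Lemma~\ref{lem:ranks}, a side is annular whenever its graph has rank less than $2$.
Up to exchanging the sides, there are three cases.

\medskip\noindent\textbf{Case 1: $r_+=r_-=2$.}
By Lemma~\ref{lem:annuli}\ref{it:side}, $Q$ has no essential regions.
Observation~\ref{obs:cross} and Lemma~\ref{lem:count} give $q\geqslant2$, so $\Delta(\M|T)\leqslant n-2$.

\medskip\noindent\textbf{Case 2: $r_+=1$ and $r_-\geqslant1$.}
Let $a$ and $b$ be the numbers of essential domains on $T_+$ and $T_-$ respectively.
We may assume that $a\geqslant b$.
Choose a non-trivial cycle $c$ in $\Gamma_-$ whose slope is not $h_+$.
Such a cycle certainly exists if $r_-=2$.
If $r_-=1$, then $h_-\neq h_+$ because $T$ is unmatched, and we let $c$ be one of $b$ disjoint cycles of slope $h_-$.

View $c$ as a curve on $T_+$.
It crosses $\Gamma_+$, so we can apply Lemma~\ref{lem:arch}.
Every non-trivial loop in a domain on $T_+$ is a multiple of $h_+$, and therefore meets $c$.
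So if a region has a domain on $T_+$, then every loop in it that misses $\pi(c)$ is trivial: its square lifts to a loop in that domain which misses $c$.
Thus the only essential regions that remain after adding the arch are unchanged regions of $Q$ with no domain on $T_+$.
By Lemma~\ref{lem:annuli}\ref{it:side} there are at most $b$ of these, and we perform one lune move in each.
Lemma~\ref{lem:special} now gives
\[
\Delta(\M|T)\leqslant n-q+\ell(c)+2+2b.
\]
If $b=0$, then $\ell(c)\leqslant q$ by Lemma~\ref{lem:count}, and so $\Delta(\M|T)\leqslant n+2$.

If $b\geqslant1$, then both sides are annular.
Each of the other $b-1$ cycles of slope $h_-$ crosses each of $a$ disjoint cycles of slope $h_+$ in $\Gamma_+$.
So Lemma~\ref{lem:count} gives $\ell(c)+(b-1)a\leqslant q$, and hence
\[
\Delta(\M|T)\leqslant n+4-(b-1)(a-2).
\]
This is at most $n+4$, because either $b=1$ or $a\geqslant b\geqslant2$.

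\medskip\noindent\textbf{Case 3: $r_-=0$.}
Here $\R_-\cong\KI$, so $T$ is separating and $\Delta(\R_-)\leqslant3$ by Corollary~\ref{cor:klein}.
If $r_+=2$, then $\Delta(\M|T)\leqslant n-q+3\leqslant n+2$.
If $r_+=0$, then both sides are annular and $\Delta(\M|T)\leqslant6\leqslant n+4$.

Suppose that $r_+=1$, and that $T_+$ has $a$ essential domains.
Again both sides are annular, and lune moves give $\Delta(\M|T)\leqslant n-q+2a+3$.
It therefore suffices to prove that $q\geqslant2a-1$.

Let $X$ be the essential domain on $T_-$, and let $\sigma$ be the covering involution of $\pi|_X$.
It extends over the holes to a free involution of $T$, whose quotient is a Klein bottle.
The two slopes that $\sigma$ preserves are lifts of two-sided simple closed curves in $\pi(X)$, so they are annular on $T_-$ by Lemma~\ref{lem:annuli}.
Since $T$ is unmatched, $\sigma$ does not preserve $h_+$.
Consequently,
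\begin{equation}\label{eq:meet}
c\cap\sigma(c')\neq\varnothing\quad\text{for all curves $c,c'\subset X$ of slope $h_+$, including $c=c'$.}
\end{equation}
Take $a$ disjoint cycles of slope $h_+$ in $\Gamma_+$, and view them as curves on $T_-$.
Suppose that $k$ of them miss $\Gamma_-$.
These lie in $X$, so by~\eqref{eq:meet} their projections have at least $k+\binom{k}{2}\geqslant2k-1$ double points.

We claim that each of the other cycles $c$ has $\ell(c)\geqslant2$.
We may assume that $c$ crosses $\Gamma_-$ exactly once.
The rest of $c$ is then an arc in $X$ with both ends on the same hole.
Close this arc up along that hole to get a curve of slope $h_+$ in $X$.
Since $\sigma$ sends the hole to a different hole, this creates no new intersections with the image under $\sigma$.
So~\eqref{eq:meet} shows that $\pi(c)$ has a double point, which proves the claim.
Lemma~\ref{lem:count} now gives $q\geqslant(2k-1)+2(a-k)=2a-1$, as required.
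\end{proof}

\section{Sharpness}\label{sec:sharp}

Our examples use the one-tetrahedron \textbf{layered solid torus}.
This has one vertex and three edges, and its two boundary faces each contain all three edges, in the same cyclic order with respect to the boundary orientation.

\begin{observation}\label{obs:parity}
Let $f$ and $f'$ be unglued faces of a connected oriented complex of tetrahedra.
Gluing $f$ to $f'$ matches their edges by a bijection that reverses the cyclic order.
Gluing a layered solid torus to $f$ and $f'$ matches their edges by a bijection that preserves the cyclic order, and all three such bijections can be realised.
\end{observation}

\subsection{Anannular examples in every genus}\label{subsec:sharpGenus}

The following construction is modelled on the manifolds with few edges of Frigerio, Martelli and Petronio~\cite{FMP}.

\begin{lemma}\label{lem:cone}
Let $\Sigma$ be a closed orientable surface of genus $g\geqslant1$, and let $\Gamma\subset\Sigma$ be a trivalent graph whose complement is a disc.
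There is an anannular manifold $\R$ with $\Sigma\subset\partial\R$ and a spine $Q$ with $\Delta(\R)$ vertices and only disc regions, such that $\pi$ embeds $\Sigma$ and the boundary graph on $\Sigma$ is $\Gamma$.
\end{lemma}

\begin{proof}
The graph $\Gamma$ is dual to a one-vertex triangulation of $\Sigma$ with $4g-2$ triangles.
Take the cone on this triangulation, and glue the base faces together in pairs, in any orientable way.
If the base edges are not all identified, then some base face contains two distinct edges.
Unglue this face and insert a layered solid torus.
By Observation~\ref{obs:parity}, we can do this so that the matching of edges across the face changes by the transposition of these two edges.
This merges the two edges and creates no new ones.

After finitely many such steps we have a triangulation with two vertices and two edges, each of degree at least $3(4g-2)\geqslant6$.
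Costantino, Frigerio, Martelli and Petronio~\cite{CFMP} showed that a manifold with an ideal triangulation whose edges all have degree at least $6$ is hyperbolic, with cusps and geodesic boundary.
So the truncated manifold $\R$ is irreducible, $\partial$-irreducible and anannular.
The triangulation is minimal by Lemma~\ref{lem:euler}.
The link of the apex is $\Sigma$, and it embeds in the dual spine because no tetrahedron has two corners at the apex.
\end{proof}

\subsection{Annular examples}\label{subsec:sharpTori}

We need one lower bound.

\begin{lemma}\label{lem:twoCusps}
If $\R$ has at least two torus boundary components and $\pi_1(\R)$ is non-abelian, then $\Delta(\R)\geqslant4$.
\end{lemma}

\begin{proof}
Suppose that a minimal triangulation has $n\leqslant3$ tetrahedra.
Among the vertices with torus link, let $u$ have the fewest corners, say $t$.
Then $t\leqslant2n\leqslant6$.
The link of $u$ has $t/2$ vertices, so $t/2$ ends of edges lie at $u$.
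At least one edge joins $u$ to another vertex.

Suppose first that some edge is a loop at $u$.
Then $t=6$, $n=3$, the loop is unique, and there is just one other vertex.
Count the corners at $u$ in each tetrahedron.
The faces with all corners at $u$ are glued in pairs, so an even number of tetrahedra have count $3$.
The possible counts are therefore $(2,2,2)$, $(4,2,0)$, $(4,1,1)$ and $(3,3,0)$.
In the last three cases, a tetrahedron with count $4$ or $0$ cannot be glued to any other.
In the first case, the loop has degree three and lies in three distinct tetrahedra, so a $3$-$2$ move contradicts minimality.

Suppose now that there is no loop at $u$.
Then no tetrahedron has two corners at $u$, so $t=2$, and the two tetrahedra at $u$ form a cone on a one-vertex torus.
The two base faces are glued either to each other, or to a third tetrahedron whose other two faces are glued together.
Either way there are only two vertices, so by Lemma~\ref{lem:euler} there are exactly $n$ edges.
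By Observation~\ref{obs:parity}, gluing the base faces to each other gives three edges when $n=2$, and attaching a layered solid torus gives two or four edges when $n=3$.
So there is a third tetrahedron, and it is folded: we can label it so that face $012$ is glued to face $013$, fixing the edge $01$.

The dual graph gives four generators for $\pi_1(\R)$.
Two of them, $x$ and $y$, lie in the link of $u$.
A third, $z$, passes through the folded face, and the fourth, $w$, crosses the third tetrahedron from $023$ to $123$.
The relation around the edge $01$ is $z=1$.
The relation around the edge $23$ crosses between $023$ and $123$ exactly once; on every other visit to this tetrahedron, it leaves through the face by which it entered.
Hence $w\in\langle x,y\rangle$, and $\pi_1(\R)$ is abelian, a contradiction.
\end{proof}

For $\N$ equal to either of two knot exteriors, we now describe a spine $Q$ and a curve $h\subset\partial\N$ such that $h$ crosses $\Gamma$ once, $\pi(h)$ is embedded, and $\pi(h)$ cuts the regions of $Q$ into discs.
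\begin{itemize}
\item \textbf{The figure-eight knot.}
Let $Q$ be dual to Thurston's two-tetrahedron triangulation~\cite{Thurston}, so $v(Q)=2$.
The meridian is represented by a single edge of the cusp triangulation, and we take this edge as $h$.
\item \textbf{The trefoil.}
Let $Q$ be a M\"obius band whose boundary wraps three times around a circle, so $v(Q)=0$.
Explicitly, $\partial\N=\mathbb{R}^2/\mathbb{Z}^2$, and $\pi$ identifies $(x,y)$ with $\bigl(x+\tfrac{1+y}{3},1-y\bigr)$ for $0\leqslant y\leqslant1$.
The graph $\Gamma=\{y=0\}$ is a regular fibre, and we take $h=\{x=0\}$.
In $\pi_1(\N)=\langle\alpha,\beta\mid\alpha^2=\beta^3\rangle$, where $\alpha$ is the core of the M\"obius band and $\beta$ is the singular circle, $h$ represents the meridian $\alpha\beta^{-1}$.
\end{itemize}

\thmSharp*

\begin{proof}
On a surface $\Sigma$ of genus $g$, take a graph with one vertex and disc complement, together with its dual graph.
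Splitting the vertices gives trivalent graphs $\Gamma$ and $\Gamma'$, each with disc complement, that cross $2g$ times.
Apply Lemma~\ref{lem:cone} to each graph, and glue the resulting manifolds $\R$ and $\R'$ along $\Sigma$ to form $\M$.
Gluing the two spines along their copies of $\Sigma$ gives a spine of $\M$ with $\Delta(\R)+\Delta(\R')+2g$ vertices.
Its regions are discs, because $\Gamma\cup\Gamma'$ is connected.
So $\Delta(\M)\leqslant\Delta(\M|\Sigma)+2g$, and Theorem~\ref{thm:genus} forces equality.
Taking $g=1$ shows that the first bound in Theorem~\ref{thm:torus} is attained.

Now let $\N$, $Q$ and $h$ be as in one of the two examples above.
Let $E$ be a thin annulus around $h$, so that $\pi$ embeds $E$.
Form $\M$ by gluing $E$ to itself via a free involution whose quotient is a M\"obius band $B$.
Equivalently, attach a solid torus along $E$ so that $h$ runs around it twice.
A copy $T$ of $\partial\N$ in the interior of $\N$ splits $\M$ into $\N$ and a cable space $\C$.
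The space $\C$ is Seifert fibred over an annulus with one exceptional fibre of order two, and its only annular slope on $T$ is $h$.
The figure-eight exterior has no annular slope, and the only annular slope of the trefoil exterior is its fibre.
So $T$ is essential and unmatched, with one annular side in the first case and two in the second.

Shrink the collar over $E$ so that $E$ coincides with $\pi(E)$.
We then see that folding $\pi(E)$ by the same involution turns $Q$ into a spine of $\M$.
The curve $\partial B$ becomes a singular circle.
The segment of the old singular set that crosses $\pi(E)$ becomes an arc that cuts $B$ into a disc, and the two ends of this arc are the only new vertices.
The other regions are those of $Q$ cut along $\pi(h)$, so they are also discs.
Hence $\Delta(\M)\leqslant v(Q)+2$.

On the other hand, $\Delta(\M|T)=\Delta(\N)+\Delta(\C)\geqslant2+4$ by Lemma~\ref{lem:twoCusps}.
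For the figure-eight knot this gives $\Delta(\M|T)\geqslant\Delta(\M)+2$, and for the trefoil it gives $\Delta(\M|T)\geqslant\Delta(\M)+4$.
By Theorem~\ref{thm:torus}, both are equalities.
\end{proof}

\begin{remark*}
A two-tetrahedron triangulation of a manifold built from the trefoil exterior and $\C$ is among the examples of Garoufalidis, Hodgson, Hoffman and Rubinstein~\cite{GHHR}, who use it for a different purpose.
\end{remark*}

\corPiece*

\begin{proof}
Theorem~\ref{thm:torus} gives $\Delta(\R)\leqslant\Delta(\M)+4-\Delta(\R')$, and $\Delta(\R')\geqslant2$.
In the trefoil example above, equality forces $\Delta(\M)=\Delta(\N)=2$ and $\Delta(\C)=4$.
Taking $\R=\C$ shows that the $2$ is optimal, and taking $\R=\N$ shows that the $5$ is optimal.
\end{proof}

\section{Triangulation complexity and decompositions}\label{sec:apps}

We finish with three applications, each of which strengthens a result mentioned in Section~\ref{sec:intro}.

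\subsection{Application: acylindrical surfaces}\label{subsec:acyl}

An essential surface $S$ is \textbf{acylindrical} if $\M|S$ is anannular.
Eudave-Mu\~noz and Neumann-Coto~\cite[Proposition~1]{EN} showed that in a closed manifold with $n$ tetrahedra, such a surface has genus at most $(n+1)/2$.
In our setting, we can roughly halve this bound.

\begin{corollary}
Every acylindrical surface $S$ in $\M$ satisfies $g(S)\leqslant\Delta(\M)/4$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:euler} and Theorem~\ref{thm:genus} give $2g(S)\leqslant\Delta(\M|S)\leqslant\Delta(\M)-2g(S)$.
\end{proof}

\subsection{Application: JSJ decompositions}\label{subsec:jsj}

Suppose that $\partial\M$ is empty or consists of tori.
The \textbf{JSJ decomposition} of $\M$ is a minimal collection of essential tori that cuts $\M$ into atoroidal and Seifert fibred pieces~\cite[Theorem~1.9]{Hatcher}.
Pieces that are not Seifert fibred are anannular, and in a Seifert fibred piece every essential annulus is vertical in some fibration.

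\begin{corollary}\label{cor:jsj}
Suppose that $\M$ is not a torus bundle, and let $\R_1,\ldots,\R_m$ be its JSJ pieces.
Let $k_j$ be the number of JSJ tori that have a Seifert fibred piece on exactly $j$ of their two sides.
Then
\[
\sum_{i=1}^m\Delta(\R_i)\leqslant\Delta(\M)-2k_0+2k_1+4k_2.
\]
\end{corollary}

\begin{proof}
Cut along the JSJ tori one at a time.
When we cut along $T$, suppose that an essential annulus has a boundary curve on a side of $T$.
Isotope the annulus to meet the remaining tori minimally.
Its part adjacent to this curve is then an essential annulus in a JSJ piece.
So that piece is Seifert fibred, and the curve is a fibre in one of its fibrations.
If the same slope arose on both sides, then the fibrations would agree along $T$, contradicting minimality.
(If one piece lies on both sides, then its fibration is unique, because $\M$ is not a torus bundle.)
Thus $T$ is unmatched, and only its Seifert fibred sides can be annular.
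Now apply Theorem~\ref{thm:torus}.
\end{proof}

\subsection{Application: satellite knots}\label{subsec:satellite}

For a link $L$ in $S^3$, write $\Delta(L)$ for the complexity of its exterior.
A companion torus of a satellite knot $K$ splits the exterior of $K$ into the exteriors of a \textbf{companion} knot $C$ and a two-component \textbf{pattern} link $P$.
If $C$ is prime, then this torus is a JSJ torus, since every other essential torus lies in a composing space and bounds the exterior of a composite knot~\cite{Budney}.

\begin{corollary}\label{cor:satellite}
Let $K$ be a satellite knot with companion $C$ and pattern $P$.
Suppose that the companion torus is a JSJ torus; for instance, suppose that $C$ is prime. Then:
\begin{enumerate}[label=(\alph*)]
\item $\Delta(C)+\Delta(P)\leqslant\Delta(K)+4$;
\item $\Delta(C)\leqslant\Delta(K)$, with strict inequality unless $\Delta(P)=4$;
\item $\Delta(P)<\Delta(K)$ whenever $\Delta(C)\geqslant5$; and
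\item if both exteriors are anannular, then $\Delta(C)+\Delta(P)+2\leqslant\Delta(K)$.
\end{enumerate}
In particular, $\Delta(K_1)\leqslant\Delta(K_1\mathbin{\#}K_2)$ for every prime knot $K_1$ and every knot $K_2$.
\end{corollary}

\begin{proof}
The exterior of $P$ has two torus boundary components and is not $T^2\times I$, so its fundamental group is non-abelian.
Hence $\Delta(P)\geqslant4$ by Lemma~\ref{lem:twoCusps}, and all of the statements follow from Theorem~\ref{thm:torus}.
\end{proof}

\begin{remark*}
Some condition is needed in~(c).
Take two copies of the trefoil spine from Section~\ref{subsec:sharpTori}, and join them by an annulus along the meridians $\pi(h)$.
This gives a spine for the exterior of a connected sum $K$ of two trefoils.
It has two vertices, and the annulus is its only region that is not a disc.
One lune move therefore shows that $\Delta(K)\leqslant4$, whereas $\Delta(P)\geqslant4$.
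\end{remark*}

\end{document}
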